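\documentclass{amsart}

\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\csch}{csch}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SO}{SO}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\newcommand\goe{\mathfrak g}
\newcommand\hoe{\mathfrak h}
\newcommand\noe{\mathfrak n}
\newcommand\qoe{\mathfrak q}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\ee{\mathbf e}
\newcommand\ii{\mathbf i}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}
  \newtheorem{lemma}{Lemma}
  \newtheorem{corollary}{Corollary}
\theoremstyle{definition}
  \newtheorem{example}{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Flat rolling distributions]{On pairs of surfaces whose rolling distribution is flat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two surfaces rolling on each other give rise to a rank two distribution of Cartan type, and we ask when its symmetry algebra is the exceptional Lie algebra $\goe_2$.
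We determine all such pairs, solving a problem of An and Nurowski.
Besides the known examples there are surfaces without any Killing field, three of which are complete, while a closed surface only occurs if its curvature is constant.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $\Sigma_1$ and $\Sigma_2$ be connected oriented Riemannian surfaces with Gaussian curvatures $K_1$ and $K_2$.
A position of $\Sigma_1$ in contact with $\Sigma_2$ is an orientation preserving linear isometry $T_{x_1}\Sigma_1\to T_{x_2}\Sigma_2$, and these positions form a $5$-manifold $M$.
A motion is free of slipping and twisting if the isometry matches the velocities of the two contact points and takes parallel vector fields to parallel vector fields.
The velocities of such motions form the rolling distribution $\xi\subseteq TM$.
We assume throughout that $K_1$ and $K_2$ have no value in common.
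Then $\xi$ is of Cartan type, that is, $\xi$ has rank two, $\eta:=[\xi,\xi]$ has rank three, and $[\xi,\eta]=TM$, see \cite[Section~4.4]{BH93}.

By Cartan's work \cite{C10}, the symmetry algebra of such a distribution has dimension at most $14$.
The maximum is attained locally precisely if the Cartan curvature vanishes.
The distribution is then locally isomorphic to the flat model $G_2/P$, where $G_2$ denotes the split real form.
In this case we say that $(\Sigma_1,\Sigma_2)$ is a \emph{flat pair}.
It is a well known observation of Bryant's that two round spheres whose radii have ratio $1:3$ form a flat pair, see \cite{Z06,A07,BM09,BH14}.
The same is true for two hyperbolic planes whose curvatures have ratio $1:9$.
An and Nurowski \cite{AN14} discovered three surfaces of revolution which form a flat pair with the Euclidean plane.
They also derived the differential equations for a general flat pair, and left their solution as an open problem.

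This is the problem we will solve here:
Which pairs of surfaces are flat, and which of them are complete or closed?

We proceed in two steps.
In Section~\ref{S:jacobi} we show that one of the two surfaces has constant curvature, see Theorem~\ref{T:const}.
The proof uses Jacobi curves of abnormal extremals, an idea due to Agrachev and Zelenko, see \cite{Z06}.
They reduce the question to an ordinary differential equation along pairs of geodesics.
We recall this conclusion as having been announced by Bryant in lectures \cite{B} reporting progress on the problem.
We know of no published proof and have not been able to consult these lectures.
We claim no priority for this step.

If one surface has constant curvature, then its isometry group turns $\xi$ into a principal connection of Cartan type over the other one.
Such connections were used by Dave and Haller \cite[Section~4]{DH19}, with abelian and Heisenberg structure groups, to construct examples on closed manifolds.
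In Section~\ref{S:princ} we show that the second surface can be recovered from the connection.
Flat pairs therefore correspond to certain $3$-dimensional subalgebras of $\goe_2$, and these can be listed.
The result is an explicit local classification, see Theorem~\ref{T:local}.
For the plane, there is nothing beyond the surfaces of An and Nurowski.
For the sphere and the hyperbolic plane there are further solutions, which to our knowledge are new, and which have no Killing fields, not even locally.
For instance, the metric
$$
\bigl(\sech^2y-\tfrac14\sec^2\tfrac x2\bigr)(dx^2+dy^2)
$$
forms a flat pair with the unit sphere.

In Section~\ref{S:complete} we turn to global questions.
Up to order and scale there are exactly six flat pairs of complete simply connected surfaces, see Theorem~\ref{T:complete}.
Three of them were mentioned above, and the other three consist of the hyperbolic plane and a surface without Killing fields.
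A closed surface of non-constant curvature never belongs to a flat pair, see Corollary~\ref{C:closed}.
In particular, among all pairs of smooth convex bodies, the two balls with ratio $1:3$ are characterized by their $G_2$ symmetry.

These results concern the rigid side of the subject.
They have no bearing on the h-principle for distributions of Cartan type on closed manifolds, which is the question raised in \cite{DH19}.

\section{Jacobi curves of rolling distributions}\label{S:jacobi}

Consider the product of unit tangent bundles, $Z:=U\Sigma_1\times U\Sigma_2$.
A pair $(v_1,v_2)\in Z$ determines the position which takes $v_1$ to $v_2$, together with the direction in $\xi$ in which the contact points move along $v_1$ and $v_2$.
This identifies $Z$ with the bundle of oriented lines in $\xi$.
Let $X_i,Y_i,V_i$ denote the standard frame of $U\Sigma_i$, where $X_i$ generates the geodesic flow and $V_i$ rotates the fibers.
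Then
\begin{equation}\label{E:frame}
[V_i,X_i]=Y_i,\qquad[V_i,Y_i]=-X_i,\qquad[X_i,Y_i]=K_iV_i.
\end{equation}
We will use this description to prove the following:

\begin{theorem}\label{T:const}
In a flat pair, at least one of the two surfaces has constant curvature.
If both have constant curvature, then $K_1=9K_2$ or $K_2=9K_1$.
\end{theorem}

The proof rests on a necessary condition for flatness.

\begin{lemma}\label{L:ode}
Suppose $(\Sigma_1,\Sigma_2)$ is a flat pair, and let $k_i(t)$ be the curvature along a unit speed geodesic in $\Sigma_i$.
Then $\delta:=k_1-k_2$ and $\sigma:=k_1+k_2$ satisfy
\begin{multline}\label{E:ode}
-10\frac{\delta''''}\delta+70\frac{\delta'\delta'''}{\delta^2}+49\frac{(\delta'')^2}{\delta^2}-280\frac{(\delta')^2\delta''}{\delta^3}+175\frac{(\delta')^4}{\delta^4}\\
+20\sigma''-50\frac{\sigma'\delta'}\delta+\sigma\Bigl(70\frac{(\delta')^2}{\delta^2}-36\frac{\delta''}\delta\Bigr)=(9k_1-k_2)(k_1-9k_2).
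\end{multline}
\end{lemma}

\begin{proof}
Put $X:=X_1+X_2$ and $V:=V_1+V_2$.
These span the plane field $\mathcal E$ on $Z$ consisting of all vectors which project into the line represented by their base point.
By \eqref{E:frame}, and since $K_1\neq K_2$, brackets of at most four sections of $\mathcal E$ span the hyperplane field $\mathcal E^4=\langle X,V_1,Y_1,V_2,Y_2\rangle$.
Moreover, $X$ spans the only line field in $\mathcal E$ whose flow preserves $\mathcal E^4$.
Along a flow line of $X$, the flow identifies all fibers of $\mathcal E^4/X$.
Hence the lines $\mathcal E/X$ trace out a curve in a projective $3$-space, called the Jacobi curve.
Up to reparametrization and projective transformations it only depends on $\xi$.

The flow preserves each of the planes $\langle V_i,Y_i\rangle$, and $[X,[X,V_i]]=-K_iV_i$.
Therefore the homogeneous coordinates of the Jacobi curve are a basis of
$$
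\ker(\partial_t^2+k_1)\oplus\ker(\partial_t^2+k_2)=\ker L,\qquad L:=(\partial_t^2+k_2)\,\delta^{-1}(\partial_t^2+k_1).
$$
For $k_1=9$ and $k_2=1$ this is the space of cubic forms in $\cos t$ and $\sin t$.
Since every flat distribution is locally isomorphic to that of these two spheres, the Jacobi curves of a flat pair are arcs of twisted cubics.

We may assume $\delta>0$.
Expanding, we find
$$
Lu=(\delta^{-1}u'')''+(\sigma\delta^{-1}u')'+\bigl(\tfrac12(\sigma\delta^{-1})''+k_1k_2\delta^{-1}\bigr)u.
$$
With $\nu:=\delta'/2\delta$ this gives $\delta^{1/2}L(\delta^{1/2}v)=v''''+(Av')'+Bv$, where
\begin{align*}
A&=4\nu'-2\nu^2+\sigma,\\
B&=\nu'''+(\nu')^2-4\nu^2\nu'+\nu^4+\tfrac12\sigma''-\nu\sigma'+\nu^2\sigma+k_1k_2.
\end{align*}
Locally, the kernel of this operator consists of the cubic forms in two functions, multiplied by a common factor.
Rescaling the two functions, we may assume that they solve an equation $y''+fy=0$.
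Cubic forms in them then solve
$$
v''''+10(fv')'+(3f''+9f^2)v=0.
$$
Neither equation has a third order term, so the common factor is constant and the two equations coincide.
We conclude $100B-30A''-9A^2=0$, which is \eqref{E:ode}.
\end{proof}

We can now prove Theorem~\ref{T:const}.
The second assertion is immediate from \eqref{E:ode}.
For the first, suppose that neither curvature is constant, and choose short geodesics along which $k_1'$ and $k_2'$ do not vanish.
Equation \eqref{E:ode} continues to hold if we shift the parameter of either geodesic, or reverse the second one.
Reversal changes the signs of $k_2'$ and $k_2'''$.
Subtracting the two resulting equations and multiplying by $-\delta^4/(140k_1'k_2')$, we obtain
$$
\delta^2\Bigl(\frac{k_1'''}{k_1'}+\frac{k_2'''}{k_2'}\Bigr)-8\delta(k_1''-k_2'')+10\bigl((k_1')^2+(k_2')^2\bigr)+2\sigma\delta^2=0.
$$
Write $(k_i')^2=\phi_i(k_i)$, so that $k_i''=\frac12\phi_i'(k_i)$ and $k_i'''/k_i'=\frac12\phi_i''(k_i)$.
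Then
\begin{multline}\label{E:func}
\tfrac12(a-b)^2\bigl(\phi_1''(a)+\phi_2''(b)\bigr)-4(a-b)\bigl(\phi_1'(a)-\phi_2'(b)\bigr)\\
+10\bigl(\phi_1(a)+\phi_2(b)\bigr)+2(a+b)(a-b)^2=0,
\end{multline}
where $a$ and $b$ vary independently in two open intervals.
Differentiating three times with respect to $b$ eliminates $\phi_1$ and leaves a quadratic polynomial in $a$ with leading coefficient $\frac12\phi_2^{(5)}(b)$.
Hence $\phi_2$ is a polynomial, and so is $\phi_1$, by symmetry.
Thus \eqref{E:func} holds for all real $a$ and $b$.
Putting $a=b$ gives $\phi_2=-\phi_1$.
Dividing by $a-b$ and then putting $a=b$ gives $\phi_1'=0$.
Now \eqref{E:func} reads $(a+b)(a-b)^2=0$, a contradiction.
This proves Theorem~\ref{T:const}.

\section{Principal connections and subalgebras of $\goe_2$}\label{S:princ}

In view of Theorem~\ref{T:const} we may rescale and assume that the second surface is $\Sigma^c$, the simply connected space form of curvature $c\in\{0,\pm1\}$.
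This section is devoted to the classification of its partners.

\begin{theorem}\label{T:local}
Let $\Sigma$ be a connected surface of non-constant curvature $K$, with $K\neq c$ everywhere.
Then $(\Sigma,\Sigma^c)$ is a flat pair if and only if a dense open subset of $\Sigma$ is locally isometric to one of the following metrics, on the open set where that metric is defined and positive definite.

a) $c=0$, and $g$ is a constant multiple of
\begin{equation}\label{E:AN}
(\rho^2+\epsilon)^2d\rho^2+\rho^2d\varphi^2,\qquad\epsilon\in\{0,\pm1\}.
\end{equation}

b) $c=\pm1$, and
\begin{equation}\label{E:UV}
g=c\,(U-V)\Bigl(\frac{dU^2}{4U^2(1-U)}+\frac{dV^2}{V^2(4V-1)}\Bigr).
\end{equation}

c) $c=-1$, and
\begin{equation}\label{E:principal}
g=\frac{6(2-\lambda)(\lambda+3)}{N^2}\,\Bigl|\frac{\lambda\beta}R\,d\lambda-\frac{\ii\alpha}{10}\,d\psi\Bigr|^2,\qquad-3<\lambda<1,
\end{equation}
where $\psi\in\R/2\pi\mathbb Z$ and
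\begin{gather*}
R=(\lambda-1)(\lambda-2)(\lambda+3),\qquad\zeta=\sqrt{\frac{\lambda+3}{3(1-\lambda)}}\;e^{\ii\psi},\\
\alpha=3(\lambda+2)+(6-\lambda)\zeta,\qquad\beta=3+(3-2\lambda)\zeta,\qquad N=\Re(\alpha\bar\beta).
\end{gather*}

In the cases (b) and (c), no open subset of $\Sigma$ has a non-zero Killing field.
\end{theorem}

The metrics in (a) are those of An and Nurowski \cite{AN14}.

Let $\hoe_c$ denote the Lie algebra of Killing fields of $\Sigma^c$.
It has a basis consisting of a rotation $J$ about a point $o$ and two unit transvections $T_1,T_2$ through $o$, with
\begin{equation}\label{E:hc}
[J,T_1]=T_2,\qquad[J,T_2]=-T_1,\qquad[T_1,T_2]=cJ.
\end{equation}
We put $T:=T_1+\ii T_2$.
Suppose $\hoe_c$ acts by infinitesimal symmetries on a $5$-manifold with a distribution $\xi$ of Cartan type.
We let $S$ denote the set of points where $J\in\eta$, and $S^\circ\subseteq S$ the subset where $J,T_1,T_2$ span a complement of $\xi$.

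For the rolling distribution of $(\Sigma,\Sigma^c)$, the algebra $\hoe_c$ is everywhere complementary to $\xi$.
Moreover, $\eta$ is spanned by $\xi$ and the rotation about the contact point, see \eqref{E:frame}.
Hence $S=S^\circ$ consists of the positions in which the contact point is a zero of $J$.
The next lemma is a converse.

\begin{lemma}\label{L:recover}
Near each point of $S^\circ$, the distribution $\xi$ is equivariantly isomorphic to the rolling distribution of a surface $\Sigma$ on $\Sigma^c$.
This surface is the local quotient $S^\circ/J$, and the isomorphism $TS^\circ/J\cong TM/\eta$ identifies an orthonormal frame of $\Sigma$ with $T_1,T_2$.
\end{lemma}

\begin{proof}
Locally, $\xi$ is a principal connection over the orbit space, $\pi_1\colon M\to\Sigma$.
Let $F\colon M\to\hoe_c$ be its curvature, evaluated on a frame of $\Sigma$.
The distribution is of Cartan type iff $F$ and its two horizontal derivatives are linearly independent, that is, iff $[F]\colon M\to P\hoe_c$ is defined and immersive along $\xi$, cf.~\cite[Section~4]{DH19}.
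At the given point we have $[F]=[J]$.
Assigning to a point its isotropy algebra is an equivariant local diffeomorphism $\Sigma^c\to P\hoe_c$.
Hence $[F]$ lifts locally to an equivariant map $\pi_2\colon M\to\Sigma^c$ whose differential is bijective on $\xi$.

Pulling back the metric and the orientation of $\Sigma^c$ to $\xi$, we obtain a metric and an orientation on $\Sigma$.
The isometries $d\pi_2\circ(d\pi_1|_\xi)^{-1}$ define an equivariant local diffeomorphism from $M$ to the space of positions of $\Sigma$ on $\Sigma^c$.
It identifies $S^\circ=\pi_2^{-1}(o)$ locally with the orthonormal frame bundle of $\Sigma$.
By construction, motions tangent to $\xi$ do not slip.
Therefore the connection form restricts on $S^\circ$ to $\theta^1T_1+\theta^2T_2+\vartheta J$, where $(\theta^1,\theta^2)$ is the tautological form, up to sign, and $\vartheta$ is a metric connection.
The torsion of $\vartheta$ is the $(T_1,T_2)$-component of the curvature, which vanishes on $S^\circ$.
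Thus $\vartheta$ is the Levi-Civita connection, and $\xi$ is the rolling distribution.
Finally, every $u\in TS^\circ$ satisfies $u\equiv\theta^1(u)T_1+\theta^2(u)T_2$ modulo $\eta$.
\end{proof}

For $c=\pm1$ this proof gives a second formula for the metric.
Identify $\hoe_c\otimes\C$ with $\C^3$, equipped with the cross product and the standard bilinear form.
Then
\begin{equation}\label{E:nablal}
g=c\,\langle\nabla\ell,\nabla\ell\rangle,\qquad\ell:=F/\sqrt{\langle F,F\rangle}.
\end{equation}

Recall that $\goe_2$ is the algebra of derivations of the split octonions.
The flat model is the quadric of null lines $[x]$ in the imaginary split octonions, with $\xi$ given by $x\,dx=0$, see \cite{A07,BM09}.
On connected open subsets, its symmetry algebra is $\goe_2$, and every local automorphism extends to an element of $G_2$, see \cite{C10,CS09}.

Hence, a flat pair $(\Sigma,\Sigma^c)$ determines a conjugacy class of subalgebras $\hoe_c\subseteq\goe_2$, and $\Sigma$ is locally isometric to the corresponding quotient $S^\circ/J$.
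Conversely, each such quotient forms a flat pair with $\Sigma^c$, by Lemma~\ref{L:recover}.
The choice of the basis \eqref{E:hc} is immaterial, up to a constant factor in the metric if $c=0$.
Indeed, the automorphisms of $\hoe_c$ are induced by isometries or similarities of $\Sigma^c$.
Note also that $\Sigma$ is real analytic in suitable charts.

A local Killing field of $\Sigma$ lifts to a symmetry commuting with $\hoe_c$.
Conversely, an element of the centralizer of $\hoe_c$ descends to a Killing field.
If this Killing field vanishes, the element is a parallel section of the adjoint bundle.
It then commutes with $F$ and $\nabla F$, and thus is zero.
Consequently:
\begin{equation}\label{E:killing}
\text{the local Killing fields of $\Sigma$ form the centralizer of $\hoe_c$ in $\goe_2$.}
\end{equation}

We begin with the Euclidean plane.

\begin{lemma}\label{L:plane}
The subalgebras $\hoe_0\subseteq\goe_2$ yield the metrics \eqref{E:AN} and their constant multiples.
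\end{lemma}

\begin{proof}
By Lie's theorem, $T_1$ and $T_2$ span a subalgebra of nilpotent elements.
By the Borel--Tits theorem \cite{BT71}, there is a real parabolic subalgebra $\qoe$ which contains its normalizer, and whose nilradical $\noe$ contains $T_1$ and $T_2$.
Since $J\in\qoe$ has non-real eigenvalues, $\qoe$ is not a Borel subalgebra.
Thus $\qoe=\mathfrak{gl}_2(\R)\ltimes\noe$.
After conjugation, the semisimple part of $J$ is $\mu I+\mu'I'$, where $I$ is the standard rotation in $\mathfrak{gl}_2(\R)$, $I'$ is the grading element, and $\mu\neq0$.
The eigenvalues of $I'$ on $\noe$ are positive, whereas $[J,T]=-\ii T$.
Hence $\mu'=0$, and $T$ is an eigenvector of $I$ with non-zero eigenvalue.

There are two maximal parabolic subalgebras.
For one of them, $\noe$ is the Heisenberg algebra $S^3\R^2\oplus\R$.
The non-zero eigenvalues of $I$ are simple, and opposite eigenspaces have non-zero bracket.
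This contradicts $[T,\bar T]=0$.
For the other, $\noe=\noe_1\oplus\noe_2\oplus\noe_3$ is the free nilpotent algebra with summands of dimension $2,1,2$.
Here $[T,\bar T]=0$ forces the $\noe_1$-component of $T$ to vanish.
So $T_1,T_2$ span $\noe_3$, and $\mu=\pm1$.
The nilpotent part of $J$ commutes with $I$ and therefore lies in $\noe_2$.

The algebra $\qoe$ acts on a dense open cell of the flat model.
This cell is $\C\times\R\times\C$, with coordinates $(w,t,z)$, where $\xi$ is annihilated by
$$
\theta_0=dt-\Im(\bar w\,dw)\qquad\text{and}\qquad\theta_1=dz-\ii|w|^2dw.
$$
Here $\noe_3$ translates $z$, $\noe_2$ translates $t$, and $I$ rotates $w$ and $z$.
Moreover, $\eta$ is the kernel of $\theta:=\theta_1+w\theta_0$.
Up to sign and a dilation, $J=I-\epsilon\partial_t$ with $\epsilon\in\{0,\pm1\}$.
Since $\theta(J)=\ii z-\epsilon w$, the set $S$ is given by $z=-\ii\epsilon w$.
Writing $w=\rho e^{\ii\phi}$ and $\varphi=t+\epsilon\phi$, we find on $S$
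$$
e^{-\ii\phi}\theta=-\ii(\rho^2+\epsilon)\,d\rho+\rho\,d\varphi.
$$
By Lemma~\ref{L:recover}, the metric is a constant multiple of $|\theta|^2$, which is \eqref{E:AN}.
\end{proof}

For $c=\pm1$ the algebra $\hoe_c$ is simple.
In the complex Lie algebra $\goe_2$ there are four conjugacy classes of $3$-dimensional simple subalgebras, see \cite{CM93}.
They decompose the $7$-dimensional representation as
$$
2+2+1+1+1,\qquad3+2+2,\qquad3+3+1,\qquad7.
$$
The first two have $3$-dimensional centralizers, and so yield surfaces of constant curvature, by \eqref{E:killing}.
The last two, called subregular and principal, have trivial centralizers.

As for the real forms, a copy of $\mathfrak{so}(3)$ is conjugate into the maximal compact subalgebra $\mathfrak{so}(4)$.
It is either one of the two factors, which belong to the first two classes, or the diagonal, which is subregular.
A copy of $\mathfrak{sl}_2(\R)$ is determined, up to conjugacy, by the orbit of a nilpotent element.
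The split form has two subregular nilpotent orbits and one principal nilpotent orbit, see \cite{D88} or \cite[Section~9.6]{CM93}.
It thus remains to consider three subregular subalgebras and a principal one.

\begin{lemma}\label{L:subreg}
The subregular subalgebras yield metrics of the form \eqref{E:UV}.
Conversely, wherever \eqref{E:UV} is positive definite, it forms a flat pair with $\Sigma^c$.
\end{lemma}

\begin{proof}
Write the split octonions as $\mathbb B\oplus\mathbb B\ee$, where $\mathbb B$ is a quaternion algebra and
$$
(x+y\ee)(x'+y'\ee)=(xx'+\gamma\bar y'y)+(y'x+y\bar x')\ee.
$$
There are three possibilities: $\mathbb B=\mathbb H$ and $\gamma=1$, or $\mathbb B$ is split and $\gamma=\pm1$.
Simultaneous conjugation in both summands defines a subregular subalgebra.
The two copies of $\mathfrak{sl}_2(\R)$ are not conjugate, for their fixed vectors $\ee$ have norms of opposite sign.
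Hence these are all the subregular subalgebras.

Consider $\mathbb B=\mathbb H$ first.
A null line is spanned by $n+\bar q\ee$, where $n$ and $q$ are unit quaternions and $n$ is imaginary.
The distribution is given by $dq=dn\,n\,q$.
On a dense invariant open set we may write
$$
q=a+bn+\rho e_1,\qquad\rho=\sqrt{1-a^2-b^2}>0,
$$
where $(e_1,e_2,e_3=n)$ is a positive orthonormal frame of $\Im\mathbb H$.
The functions $a,b$ are coordinates on the quotient by $\SO(3)$.
Along a curve tangent to $\xi$, write $de_i=\omega\times e_i$, with $\omega=\sum\omega_ie_i$.
Then $dn\,n=-\omega_1e_1-\omega_2e_2$, and comparing components in $dq=dn\,n\,q$ gives the connection form
$$
\omega=\Bigl(\frac{da}\rho,\ \frac{db}{2\rho},\ \frac{4b\,da-a\,db}{2\rho^2}\Bigr).
$$
Its curvature is $d\omega+\frac12[\omega,\omega]=-\rho^{-4}L\,da\wedge db$, where
$$
L=\bigl(2b\rho,\ -a\rho,\ 2-a^2+2b^2\bigr).
$$
One computes
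$$
\langle L,L\rangle=(4-3a^2)(1+3b^2),\qquad dL+\omega\times L=3\bigl(\rho\,db,\ -\rho\,da,\ b\,db-a\,da\bigr).
$$
Put $U:=(1+3b^2)^{-1}$ and $V:=(4-3a^2)^{-1}$, so that $3\rho^2UV=U-V$.
Then
$$
\langle\nabla\ell,\nabla\ell\rangle
=\frac{\langle\nabla L,\nabla L\rangle}{\langle L,L\rangle}-\Bigl(\frac{d\langle L,L\rangle}{2\langle L,L\rangle}\Bigr)^2
=3(U-V)\bigl(4V\,da^2+U\,db^2\bigr).
$$
Expressing $a,b$ through $U,V$ and using \eqref{E:nablal}, we obtain \eqref{E:UV} with $c=1$.

This computation remains valid after complexification, and the three cases have the same complexification.
Denoting the norm form of $\mathbb B$ by $\langle-,-\rangle$, we have in each case
$$
a^2=\gamma\,\langle1,q\rangle^2/\langle n,n\rangle\qquad\text{and}\qquad b^2=\gamma\,\langle n,q\rangle^2/\langle n,n\rangle^2.
$$
Thus $U$ and $V$ are real on each real form, and \eqref{E:nablal} gives \eqref{E:UV} for $c=-1$ too.

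For the converse, note that the complexified rolling distribution does not change if both metrics are replaced by their negatives.
Its Cartan curvature depends holomorphically on $(U,V)$ and vanishes on an open set.
Hence it vanishes identically, and so does the Cartan curvature of each real form.
\end{proof}

\begin{lemma}\label{L:principal}
For the principal subalgebra, $S/J$ is the Riemann sphere with coordinate $\zeta$, and $\zeta=0$ is an orbifold point of order three.
This point belongs to $S^\circ/J$.
For $\zeta\neq0,\infty$, the subset $S^\circ/J$ is given by $\lambda N\neq0$, and the metric is \eqref{E:principal}.
\end{lemma}

\begin{proof}
We use the coordinates of Bor, Hern\'andez Lamoneda and Nurowski \cite{BHN18}.
The complexified flat model is the quadric $x_0^2=p\cdot q$ in $\C P^6$, where $q,p\in\C^3$.
In the chart $x_0=1$,
$$
\xi=\ker\omega,\qquad\eta=\omega^{-1}(\C p),\qquad\omega:=dp-q\times dq.
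$$
The symmetries include $\mathfrak{sl}_3(\C)$, acting on $q$ and dually on $p$, and the vector fields
\begin{align*}
B&:\quad\dot q=2e_1-p_1q,\qquad\dot p=e_1\times q-p_1p,\\
\bar B&:\quad\dot q=-e_1\times p-q_1q,\qquad\dot p=2e_1-q_1p.
\end{align*}
We realize the real flat model by $x_0\in\R$ and $p=(\bar q_1,-\bar q_2,\bar q_3)$.
Then $B$ and $\bar B$ are complex conjugate, and so are
$$
E:=q_1\partial_{q_2}-p_2\partial_{p_1}\qquad\text{and}\qquad\bar E=q_2\partial_{q_1}-p_1\partial_{p_2}.
$$
For $h\in\C^3$ with vanishing sum put $H_h:=\sum h_i(q_i\partial_{q_i}-p_i\partial_{p_i})$.
We have
$$
[B,\bar B]=H_{(-2,1,1)},\qquad[E,\bar E]=H_{(1,-1,0)},\qquad[B,\bar E]=0.
$$
From now on $h:=(1,2,-3)$, so that $[H_h,B]=-B$ and $[H_h,E]=-E$.
Then
$$
J:=\ii H_h\qquad\text{and}\qquad T:=\sqrt6\,B+\sqrt{10}\,E
$$
satisfy \eqref{E:hc} with $c=-1$.
This subalgebra is principal, since $H_h$ has the weights $0,\pm1,\pm2,\pm3$.

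The form $p\times(x_0\,dp-q\times dq)$ annihilates $\eta$ on the whole quadric, by continuity.
A point of $S$ with $x_0=0$ would therefore satisfy $\sum p_iq_i=0=\sum h_ip_iq_i$.
These equations imply $|q_2|^2+4|q_3|^2=0$, and then $q=0$.
Hence $S$ lies in the chart $x_0=1$, where it is given by $\omega(H_h)=-\lambda p$ for some $\lambda$.
Put $r_i:=\lambda-h_i$ and $d:=(-5,4,1)$.
For cyclic $(i,j,k)$ we have $d_i=h_k-h_j$, and the equation reads
$$
r_ip_i=d_iq_jq_k.
$$
Multiplying by $q_i$ and summing, we see that $\lambda=\sum h_ip_iq_i$ is real.

If one $q_i$ vanishes, then two of them do.
This gives the two orbits of $J$ through $q=e_3$ and $q=e_1$, where $\lambda=-3$ and $\lambda=1$, respectively.
Otherwise, $p\cdot q=1$ and $\sum d_i/r_i=20/R$ give $q_1q_2q_3=R/20$, and thus
$$
|q_1|^2=\frac{(2-\lambda)(\lambda+3)}4,\quad|q_2|^2=\frac{(1-\lambda)(\lambda+3)}5,\quad|q_3|^2=\frac{(1-\lambda)(2-\lambda)}{20}.
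$$
So $-3<\lambda<1$.
The orbits of $J$ are parametrized by
$$
\zeta:=\frac4{\sqrt{15}}\,\frac{q_1^2}{q_2r_2},
$$
whose modulus is as in Theorem~\ref{T:local}(c).
We let $\psi$ denote its argument.
At $q=e_3$ the circle action generated by $J$ has isotropy of order three.
There, $\omega(H_h)$, $\omega(T)$ and $\omega(\bar T)$ are non-zero multiples of $e_3$, $e_2$ and $e_1$, so this point is in $S^\circ$.

Suppose $-3<\lambda<1$.
For a complex tangent vector $u$ put $w_i(u):=d_i\omega_i(u)/p_i$.
Then $u\in\eta$ iff $w(u)\in\C d$, that is, iff $\sum w_i=0=\sum h_iw_i$.
On $TS$ we have
\begin{equation}\label{E:w}
\sum w_i=6\ii\,d\psi,\qquad\sum h_iw_i=-3\lambda\Bigl(\ii\,d\psi+\frac{10}R\,d\lambda\Bigr).
\end{equation}
To verify this, note that $e^{2\ii\psi}=-q_1^2p_2/(q_2p_1^2)$, and that $TS\otimes\C$ is spanned by three vectors.
The first is $H_h$, on which both sides vanish.
The second is $H_d$, for which $d\lambda=0$, $\ii\,d\psi=-14$, and $w_i\equiv3\lambda h_i-28$ modulo $d$.
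The third is given by $\dot\lambda=1$ and $\dot q_i=q_i/r_i$, and for it $\ii\,d\psi=-10/R$ and $w_i\equiv-20/R$ modulo $d$.

On the other hand, $\omega(B)=3e_1\times q-p_1p$ and $\omega(E)=(q_1q_3-p_2,0,-q_1^2)$, whence
$$
w(B)\equiv\frac3{q_1}\,(0,-r_2,r_3),\qquad w(E)=\frac{q_1}{q_2r_2}\,\bigl(r_1(\lambda-6),0,-r_2r_3\bigr).
$$
If $\lambda=0$, then $J\in\xi$, and the point is not in $S^\circ$.
If $\lambda\neq0$, we solve \eqref{E:w} for $d\psi$ and $d\lambda$, and find that modulo $\eta$
\begin{equation}\label{E:That}
T\equiv\frac{\sqrt6}{12q_1}\,\hat T,\qquad\hat T:=\frac{R\alpha}\lambda\,\partial_\lambda-10\ii\beta\,\partial_\psi.
\end{equation}
The real and imaginary parts of $\hat T$ are linearly independent iff $N\neq0$.
The $1$-form appearing in \eqref{E:principal} annihilates $\hat T$ and takes the value $2N$ on its conjugate.
Together with the formula for $|q_1|^2$ and Lemma~\ref{L:recover}, this gives \eqref{E:principal}.
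\end{proof}

We are ready to complete the proof of Theorem~\ref{T:local}.
If $(\Sigma,\Sigma^c)$ is flat and $K$ is not constant, then the associated subalgebra is one of those in Lemmas~\ref{L:plane}, \ref{L:subreg} and \ref{L:principal}.
The coordinates used there cover a dense open subset of $S^\circ/J$, so $\Sigma$ is as claimed.
Conversely, all these metrics form flat pairs with $\Sigma^c$, and the Cartan curvature vanishes if it does so on a dense set.
The statement on Killing fields follows from \eqref{E:killing}.

\section{Complete surfaces}\label{S:complete}

The metrics \eqref{E:UV} have elementary isothermal coordinates, in which they extend analytically across $U=1$ and $V=\frac14$.

\begin{example}[Liouville metrics]\label{Ex:liouville}
The metric \eqref{E:UV} is definite iff $1-U$ and $4V-1$ have the same sign.
According to the signs of $U$, $V$ and $U-V$, there are five regions.
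In each of them $g=|U-V|(dx^2+dy^2)$, with:
$$
\renewcommand\arraystretch{1.3}
\begin{array}{c|c|c|c|l}
&c&U&V&\text{domain}\\\hline
1&1&\sech^2y&\frac14\sec^2\frac x2&|x|<\pi,\ U>V\\
2&-1&\sech^2y&\frac14\sec^2\frac x2&|x|<\pi,\ U<V\\
3&-1&-\csch^2y&\frac14\sec^2\frac x2&|x|<\pi,\ y>0\\
4&-1&\sec^2y&\frac14\sech^2\frac x2&|y|<\pi/2\\
5&-1&\sec^2y&-\frac14\csch^2\frac x2&|y|<\pi/2,\ x>0
\end{array}
$$
These domains are connected, and the curvature is
\begin{equation}\label{E:K}
K=c+\frac{3c}2\,\frac{UV}{(U-V)^3}.
\end{equation}
The first two surfaces contain curves of finite length approaching $U=V$, along which $K$ is unbounded.
The last three are complete, because the conformal factor is bounded from below and has double poles along the boundary.

The third and the fourth surface are isometric.
Indeed, the substitution
$$
U=\frac{(y_2+y_3)^2}{4y_2y_3},\qquad V=-\frac{y_1(y_2+y_3)}{4y_2y_3}
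$$
transforms \eqref{E:UV}, with $c=-1$, into the following metric on an open subset of $\R P^2$:
$$
\frac{y_1+y_2+y_3}{4(y_1y_2+y_2y_3+y_3y_1)}\sum_{\text{cyclic}}y_1\Bigl(d\log\Bigl|\frac{y_2}{y_3}\Bigr|\Bigr)^2.
$$
It is invariant under permutations.
Inside the conic $y_1y_2+y_2y_3+y_3y_1>0$, the region $y_1<0<y_2,y_3$ corresponds to the fourth surface, and the region $y_2<0<y_1,y_3$ to the third.
So these two complete, simply connected, analytic surfaces have isometric open subsets, and hence are isometric, see \cite[Section~VI.6]{KN63}.
\end{example}

We next analyze the metric \eqref{E:principal}.

\begin{lemma}\label{L:components}
For the principal subalgebra, $S^\circ/J$ has three connected components, none of which is compact.
Two of them contain curves of finite length along which $\lambda\to0$.
The third, $\Omega:=\{N<0\}$, is a complete disk with one orbifold point, of order three.
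\end{lemma}

\begin{proof}
Expanding $N$, we find $N=3(2-\lambda)(\lambda+3)\,n$, where
$$
n:=\zeta+\bar\zeta+m(\lambda),\qquad m:=\frac{2(\lambda^3-18\lambda^2-27\lambda+54)}{9R}.
$$
Moreover,
$$
m^2-4|\zeta|^2=\frac{16\lambda^5(18+7\lambda)}{81R^2}.
$$
Since $m<0$ near $\lambda=-3$, and $m(0)=2$, the sign of $n$ on a circle $\lambda=\text{const}$ is as follows.
For $\lambda<-\frac{18}7$ it is negative.
For $-\frac{18}7<\lambda<0$ it is negative precisely on an arc centered at $\psi=\pi$.
For $\lambda\geq0$ it is positive, except for a zero at $\zeta=-1$.
Thus the components are $\Omega$, $\{\lambda<0<N\}$ and the part where $\lambda>0$, and $\Omega$ is a disk containing $\zeta=0$.
In the last two components, the curve $\psi=0$ reaches $\lambda=0$ with finite length, by \eqref{E:principal}.

It remains to show that $\Omega$ is complete.
Put $u:=24+14\lambda-18\lambda^2$ and $v:=24-30\lambda-6\lambda^2$.
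From \eqref{E:That} and $d\log|\zeta|=2(2-\lambda)\,d\lambda/R$ we obtain
$$
\lambda\hat T\zeta=\zeta\,(u\zeta+v+60\lambda),\qquad\lambda\hat T\bar\zeta=\bar\zeta\,\bigl((u-60\lambda+40\lambda^2)\zeta+v\bigr),\qquad\lambda\hat T\lambda=R\alpha.
$$
Using $R^2m'=\frac49(9\lambda^4+20\lambda^3-9\lambda^2-108\lambda+108)$, one checks
$$
(6-\lambda)Rm'=mu-60\lambda,\qquad3(\lambda+2)Rm'=mv+(60\lambda-40\lambda^2)|\zeta|^2.
$$
Combining these identities, we get
\begin{equation}\label{E:Tn}
\hat Tn=\frac{u\zeta+v}\lambda\,n.
\end{equation}
On $\Omega$ we have $|\zeta+1|^2<|\zeta|^2+1-m$.
As $\lambda\to0$, the right hand side is $O(\lambda^2)$, since $|\zeta|^2=1+\frac43\lambda+O(\lambda^2)$ and $m=2+\frac43\lambda+O(\lambda^2)$.
Hence $u\zeta+v=O(\lambda)$ on $\Omega$.
By \eqref{E:That} and \eqref{E:Tn}, the gradient of $\log|n|$ is therefore bounded on $\Omega$, outside a small neighborhood of $\zeta=0$.
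Since $n$ vanishes on the entire boundary of $\Omega$, every curve leaving all compact subsets has infinite length.
\end{proof}

The threefold cover of $\Omega$, branched over $\zeta=0$, is a smooth complete surface diffeomorphic to the plane.
We denote it by $\tilde\Omega$.

\begin{theorem}\label{T:complete}
Up to interchanging the two surfaces and rescaling both by the same factor, there are exactly six flat pairs of complete simply connected surfaces:

a) two round spheres, or two hyperbolic planes, whose curvatures have ratio $1:9$;

b) the Euclidean plane, together with the metric $(\rho^2+1)^2d\rho^2+\rho^2d\varphi^2$ on $\R^2$, written in polar coordinates;

c) the hyperbolic plane of curvature $-1$, together with $\tilde\Omega$ or with one of the surfaces
\begin{gather*}
\bigl(\sec^2y-\tfrac14\sech^2\tfrac x2\bigr)(dx^2+dy^2),\qquad|y|<\tfrac\pi2,\\
\bigl(\sec^2y+\tfrac14\csch^2\tfrac x2\bigr)(dx^2+dy^2),\qquad|y|<\tfrac\pi2,\quad x>0.
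\end{gather*}
\end{theorem}

\begin{proof}
We have seen that these surfaces are complete and that these pairs are flat.
The three surfaces in (c) are mutually non-isometric.
Indeed, the last two have $K<-1$ and $K>-1$, respectively, by \eqref{E:K}, and $\tilde\Omega$ belongs to a different subalgebra.

Conversely, by Theorem~\ref{T:const} it suffices to consider a flat pair $(\Sigma,\Sigma^c)$ where $\Sigma$ is complete, simply connected, and of non-constant curvature.
Recall that $\Sigma$ is analytic.
An isometric immersion of a connected open subset of a simply connected analytic surface into $\Sigma$ thus extends to the whole surface, see \cite[Theorem~VI.6.3]{KN63}.
Suppose an open subset of $\Sigma$ is isometric to an open subset of one of our connected models.
If the model is complete and simply connected, then it is isometric to $\Sigma$.
Moreover, the model cannot contain a curve of finite length along which $K$ is unbounded.

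The metric \eqref{E:AN} has curvature $2(\rho^2+\epsilon)^{-3}$, so this excludes $\epsilon=0$ and $\epsilon=-1$.
It also excludes the first two surfaces in Example~\ref{Ex:liouville}.

In the principal case, an element of $G_2$ centralizing $\hoe_{-1}$ is trivial, by Schur's lemma.
Hence the equivariant local isomorphisms with the flat model are unique, and they fit together to a local isometry
\begin{equation}\label{E:dev}
\Sigma\to S^\circ/J,
\end{equation}
in the sense of orbifolds.
Since $\Sigma$ is complete, curves of finite length lift to $\Sigma$, and the lifts converge.
As $\lambda\neq0$ on $S^\circ$, Lemma~\ref{L:components} shows that the image is in $\Omega$.
Thus $\Sigma$ is isometric to $\tilde\Omega$.
\end{proof}

\begin{corollary}\label{C:closed}
A closed surface which belongs to a flat pair has constant curvature.
In particular, two closed surfaces form a flat pair if and only if they have constant non-zero curvatures with ratio $1:9$.
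\end{corollary}

\begin{proof}
Suppose $\Sigma$ is closed, has non-constant curvature, and belongs to a flat pair.
By Theorem~\ref{T:const} we may assume that its partner is $\Sigma^c$.
Then $|K-c|$ has a positive lower bound.
The universal cover of $\Sigma$ is one of the four surfaces of non-constant curvature in Theorem~\ref{T:complete}.
For the surface in (b), and for the last two surfaces in (c), we have $\inf|K-c|=0$, see \eqref{E:K}.
In the remaining case, the map \eqref{E:dev} is defined on $\Sigma$ itself, as its construction did not use simple connectivity.
Its image is open and compact, which contradicts Lemma~\ref{L:components}.
\end{proof}

\end{document}
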